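# A short proof of the level set theorem for prevalent Weierstrass functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Buczolich, Käenmäki and Maga on level sets of prevalent Weierstrass functions. Their construction of a bi-Hölder embedding is replaced by one positivity inequality, and their disintegration argument by the Cauchy–Schwarz inequality. Two separate arguments then strengthen the theorem. The bound on all level sets holds without the restriction $\alpha<1/2$, and the dimension formula holds at Lebesgue almost every level in the range, as conjectured by Anttila, Bárány and Käenmäki.

## 1. Introduction

Fix an integer $b\ge2$ and $0<\alpha<1$, and put $\lambda=b^{-\alpha}$. Let $\mathbb T=\mathbb R/\mathbb Z$, with distance $|x-x'|$. We identify functions on $\mathbb T$ with periodic functions on $\mathbb R$. For $g$ in the Banach space $\mathrm{Lip}(\mathbb T)$ of real Lipschitz functions, let
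$$W_g(x)=\sum_{k\ge0}\lambda^k g(b^kx).$$
We write $|E|$ for Lebesgue measure. The *occupation measure* of a function $f$ is $\mu(Y)=|f^{-1}(Y)|$.

A subset of $\mathrm{Lip}(\mathbb T)$ is *prevalent* [HSY] if it contains a Borel set $B$ with the following property: for some random element $G$, whose law gives positive mass to a compact set, $\mathbb P(g+G\in B)=1$ for every $g$. If the law of $G$ is equivalent to Lebesgue measure on a finite-dimensional subspace, that subspace is called a *probe space*.

**Theorem A** (Buczolich–Käenmäki–Maga [BKM]). *For prevalent $g\in\mathrm{Lip}(\mathbb T)$, the function $f=W_g$ and its occupation measure $\mu$ have the following properties.*

1. *The measure $\mu$ has a density in $L^2(\mathbb R)$. If $\alpha<1/2$, the density is bounded and continuous.*
2. *If $\alpha<1/2$, then $\overline{\dim}_M f^{-1}(y)\le1-\alpha$ for every $y\in\mathbb R$.*
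3. *$\dim_H f^{-1}(y)=1-\alpha$ for $\mu$-almost every $y$, and hence for a set of $y\in f(\mathbb T)$ of positive Lebesgue measure.*

*Moreover, there is a finite-dimensional probe space.*

Parts 2 and 3 contain the main results of [BKM], Theorems 1.2 and 1.3. Part 1 is their Theorems 3.1 and 3.2, the second of which is stated there with the details omitted.

### Previous work

Anttila, Bárány and Käenmäki [ABK] proved the analogous dimension results for prevalent $\alpha$-Hölder functions. They asked whether there is an $\alpha$-bi-Hölder map whose coordinates are Weierstrass functions. Such a map was constructed in [BKM] and is the central tool there. To my knowledge, that is the only previous proof of Theorem A, and the 2026 survey [Bu] describes the same route. The theorems of Ren and Shen [RS] and Liu [L] for analytic $g$ determine the dimension of the graph rather than that of its horizontal slices.

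### What is new

Sections 2 and 3 prove all of Theorem A, including the embedding theorem. They use only the formula for the Fejér kernel and textbook analysis: Fubini, Fatou, Plancherel, Fourier inversion and Lebesgue differentiation.

We keep two ideas from the earlier papers. One is to perturb along a bi-Hölder map and take second moments [ABK]. The other is to use a test function that rises steeply and falls slowly [BKM]. The technical steps change as follows.

| Step | In [BKM] | Here |
|---|---|---|
| Separating nearby points | A grid of sawtooth functions; the series is split into four ranges with tuned constants | Keep one term of a nonnegative series |
| Separating distant points | Two lemmas, using orbit analysis and compactness | A telescoping identity |
| Lower bound for level sets | Rohlin disintegration, differentiation of conditional measures, the energy criterion | Cauchy–Schwarz on the set where $f$ is near $y$ |
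| Upper bounds | [ABK, Proposition 3.2] and Marstrand's slicing theorem | One Gaussian estimate and one packing bound |

The probe space also becomes explicit: it is the space of trigonometric polynomials of degree at most $N=N(b,\alpha)$.

Sections 4 and 5 are not needed for Theorem A. They prove the following strengthening.

**Theorem B.** *For every $0<\alpha<1$ and prevalent $g\in\mathrm{Lip}(\mathbb T)$, the function $f=W_g$ has the following properties.*

1. *$\overline{\dim}_M f^{-1}(y)\le1-\alpha$ for every $y\in\mathbb R$.*
2. *The occupation measure is equivalent to Lebesgue measure on $f(\mathbb T)$, and $\dim_H f^{-1}(y)=1-\alpha$ for Lebesgue almost every $y\in f(\mathbb T)$.*

This proves [ABK, Conjecture 1.7]. Part 2 answers the "almost every level" question, which is the primary open problem in [BKM, Section 4]. The proof of part 1 uses no embedding and no Fourier analysis.

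## 2. Trigonometric polynomials separate points

We start with two standard observations. First, for $h>0$,
$$\omega(h):=\sum_{k\ge0}\lambda^k\min(b^kh,1)=h^\alpha\sum_{k\ge0}\min\big((b^kh)^{1-\alpha},(b^kh)^{-\alpha}\big)\le C_0h^\alpha, \tag{1}$$
where $C_0=(1-b^{\alpha-1})^{-1}+(1-b^{-\alpha})^{-1}$ comes from summing two geometric series. Since $|W_g(x+h)-W_g(x)|\le \mathrm{Lip}(g)\,\omega(h)$, every $W_g$ is $\alpha$-Hölder.

Second, for every $u\in\mathrm{Lip}(\mathbb T)$ the series telescopes:
$$W_{u-\lambda u(b\,\cdot)}=u. \tag{2}$$

Fix an integer $N$ with $N^\alpha\ge5b(C_0+1)$; in particular $N\ge b$. Let $V$ be the space of real trigonometric polynomials of degree at most $N$, with the $L^2(\mathbb T)$ norm. Put $c=1-\cos(\pi/N)\in(0,1]$.

**Lemma.** *For all $x\in\mathbb R$ and $0<h\le1/2$ there is $p\in V$ with $\|p\|_2\le1$ and*
$$W_p(x+h)-W_p(x)\ge c\,h^\alpha.$$

*Proof.* If $h>1/(2N)$, take $u(t)=-\cos2\pi(t-x)$ and $p=u-\lambda u(b\,\cdot)$. Then $\|p\|_2^2=(1+\lambda^2)/2\le1$. By (2), the increment equals $1-\cos2\pi h\ge c$.

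Otherwise choose $n\ge0$ with $1/(2bN)<b^nh\le1/(2N)$. The Fejér kernel
$$F(t)=\frac{\sin^2\pi Nt}{N\sin^2\pi t}$$
belongs to $V$, is nonnegative and has mean $1$. On $[0,1/(2N)]$ it is at least $4N/\pi^2$, because $\sin\pi Nt\ge2Nt$ there. Define $p\in V$ by
$$p(t)=\int_0^{t-b^nx}(F(v)-1)\,dv .$$
Since $p'\ge-1$ and $p$ has period $1$,
$$p(t+v)-p(t)+\min(v,1)\ge0\qquad(t\in\mathbb R,\ v\ge0).$$
In particular $|p|\le1$, as $p(b^nx)=0$. Also, every term of the series
$$W_p(x+h)-W_p(x)+\omega(h)=\sum_{k\ge0}\lambda^k\Big(p(b^kx+b^kh)-p(b^kx)+\min(b^kh,1)\Big)$$
is nonnegative. The term $k=n$ alone is
$$\lambda^n\int_0^{b^nh}F\ \ge\ (Nh)^\alpha\cdot\frac{4N}{\pi^2}\cdot\frac1{2bN}\ \ge\ \frac{N^\alpha}{5b}\,h^\alpha\ \ge\ (C_0+1)h^\alpha .$$
Subtracting (1) finishes the proof. ∎

Let $p_1,\dots,p_d$ be an orthonormal basis of $V$, and put $\Phi=(W_{p_1},\dots,W_{p_d})$. The Lemma and Cauchy–Schwarz give
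$$|\Phi(x)-\Phi(x')|\ge c\,|x-x'|^\alpha\qquad(x,x'\in\mathbb T). \tag{3}$$
So $\Phi$ is $\alpha$-bi-Hölder, which is the embedding theorem [BKM, Theorem 2.3]. In the standard basis, this says that $x\mapsto(Z(x),Z(2x),\dots,Z(Nx))$ is $\alpha$-bi-Hölder, where $Z(x)=\sum_k\lambda^ke^{2\pi ib^kx}$ is the classical complex Weierstrass function.

## 3. Proof of Theorem A

For a continuous $f:\mathbb T\to\mathbb R$ with occupation measure $\mu$, put
$$E_r(y)=\{x:|f(x)-y|\le r\},\qquad \mathcal I_s(E)=\int_E\int_E\frac{dx\,dx'}{|x-x'|^s},\qquad \Lambda_s(y)=\liminf_{n\to\infty}n^2\,\mathcal I_s(E_{1/n}(y)).$$
Consider two conditions on $f$.

* **(C1)** The function $\hat\mu(\xi)=\int_{\mathbb T} e^{i\xi f(x)}dx$ is in $L^2(\mathbb R)$, and also in $L^1(\mathbb R)$ if $\alpha<1/2$.
* **(C2)** $\int_{\mathbb R}\Lambda_s(y)\,dy<\infty$ for every rational $s\in(0,1-\alpha)$.

The quantities involved are obtained from jointly Borel functions by integration and countable limits, so the conditions define a Borel subset of $C(\mathbb T)$. Its preimage under the continuous map $g\mapsto W_g$ is Borel in $\mathrm{Lip}(\mathbb T)$.

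### Step 1. The conditions are prevalent, with probe space $V$

Let $G=\sum t_ip_i$, where the $t_i$ are independent standard Gaussians. Fix $g$ and put $f=W_{g+G}$. By (3), the increment $f(x)-f(x')$ is Gaussian with standard deviation at least $c|x-x'|^\alpha$. Below, constants in $\lesssim$ depend only on $b$ and the exponents.

For $0<\beta<1/\alpha$, the bound $e^{-v^2/2}\lesssim |v|^{-\beta}$ gives
$$\mathbb E|\hat\mu(\xi)|^2\le\iint e^{-c^2\xi^2|x-x'|^{2\alpha}/2}\,dx\,dx'\lesssim|\xi|^{-\beta}\iint\frac{dx\,dx'}{|x-x'|^{\alpha\beta}}\lesssim|\xi|^{-\beta}. \tag{4}$$
Also $|\hat\mu|\le1$. Taking $\beta>1$ gives $\mathbb E\|\hat\mu\|_2^2<\infty$. If $\alpha<1/2$ we may take $\beta>2$, and then $\mathbb E|\hat\mu(\xi)|\lesssim|\xi|^{-\beta/2}$ gives $\mathbb E\|\hat\mu\|_1<\infty$. So (C1) holds almost surely.

Next, the set of $y$ for which $x,x'\in E_r(y)$ has length at most $2r$. It is empty unless $|f(x)-f(x')|\le2r$, and this event has probability $\lesssim r|x-x'|^{-\alpha}$. Hence for $0<s<1-\alpha$,
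$$\mathbb E\int\mathcal I_s(E_r(y))\,dy\lesssim r^2\iint\frac{dx\,dx'}{|x-x'|^{s+\alpha}}\lesssim r^2 .$$
By Fatou's lemma, (C2) holds almost surely.

### Step 2. The conditions imply the theorem

Let $f$ satisfy (C1) and (C2) and be $\alpha$-Hölder with constant $H$. Part 1 follows from (C1) by Plancherel's theorem and Fourier inversion. Call the density $\rho$. By Lebesgue differentiation and (C2), $\mu$-almost every $y$ satisfies
$$\lim_{r\to0}\frac{|E_r(y)|}{2r}=\rho(y)\in(0,\infty),\qquad \Lambda_s(y)<\infty\ \text{ for all rational } s\in(0,1-\alpha). \tag{5}$$

*Upper bound.* Suppose $|E_r(y)|=O(r)$ as $r\to0$. This holds under (5). If $\alpha<1/2$, it holds for every $y$, because $\rho$ is bounded.

Any $M$ disjoint arcs of radius $\delta$ centred in $f^{-1}(y)$ lie in $E_{H\delta^\alpha}(y)$. Thus $2\delta M=O(\delta^\alpha)$, so $\overline{\dim}_Mf^{-1}(y)\le1-\alpha$. (This is the packing bound of [ABK, Lemma 3.1].) This proves part 2 and the upper bound in part 3.

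*Lower bound.* Let $y$ and $s$ be as in (5). Cover $f^{-1}(y)$ by countably many nonempty open sets $U_i$ of diameters $\delta_i$. By compactness, these sets cover $E_r(y)$ for all small $r$. Partition $E_r(y)$ into Borel sets $A_i\subset U_i$. By Cauchy–Schwarz,
$$|E_r(y)|^2=\Big(\sum_i|A_i|\Big)^2\le\sum_i\delta_i^s\cdot\sum_i\frac{|A_i|^2}{\delta_i^s}\le\Big(\sum_i\delta_i^s\Big)\,\mathcal I_s(E_r(y)).$$
Divide by $r^2$ and let $r=1/n\to0$. Whenever $\sum_i\delta_i^s$ is finite, we get
$$4\rho(y)^2\le\Lambda_s(y)\sum_i\delta_i^s.$$
So $f^{-1}(y)$ has positive $s$-dimensional Hausdorff measure. Letting $s\uparrow1-\alpha$ gives $\dim_Hf^{-1}(y)\ge1-\alpha$.

Finally, a set of full $\mu$-measure has positive Lebesgue measure, by part 1. This completes the proof of Theorem A. ∎

## 4. Every level, for every $\alpha$: proof of Theorem B(1)

By (2), we can add any Lipschitz function to $W_g$ by perturbing $g$. We add a random series of tent functions and use the moment method familiar from the theory of local times [Be, GH].

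Let $D_k=2^{-k}\mathbb Z/\mathbb Z$, let the $\eta_{k,z}$ be independent and uniform on $[0,1]$, and put
$$u(x)=\sum_{k\ge1}k^{-2}\sum_{z\in D_k}\eta_{k,z}\,\big(2^{-k}-|x-z|\big)_+ .$$
Each inner sum is $1$-Lipschitz with values in $[0,2^{-k}]$. So the series converges in $\mathrm{Lip}(\mathbb T)$, uniformly in $\eta$, and the law of $G=u-\lambda u(b\,\cdot)$ has compact support. Fix $g$ and put $f=W_{g+G}=W_g+u$. We show that the following Borel condition holds almost surely.

* **(C3)** For all large $n$ and every dyadic interval $J\subset\mathbb R$ of length $2^{-n}$, at most $n^5$ points $x\in D_n$ have $f(x)\in J$.

This suffices. Every point of $f^{-1}(y)$ is within $2^{-n}$ of some $x\in D_n$ with $|f(x)-y|\le H2^{-n\alpha}$, where $H$ is the Hölder constant of $f$. By (C3) there are $O(n^52^{n(1-\alpha)})$ such $x$. Hence $\overline{\dim}_Mf^{-1}(y)\le1-\alpha$.

To prove (C3), fix $n\ge1$ and $J$, and let $A=\{x\in D_n:f(x)\in J\}$. Take a nonempty $S\subset D_n$ and $x\in D_n\setminus S$, and put $\delta=\operatorname{dist}(x,S)$. Choose $k$ with $\delta/4<2^{-k}\le\delta/2$, so that $k\le n+1$. Let $z$ be a point of $D_k$ nearest to $x$.

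The tent indexed by $(k,z)$ vanishes on $S$ and exceeds $\delta/8$ at $x$. Conditioning on all coefficients except $\eta_{k,z}$ therefore gives
$$\mathbb P(x\in A,\ S\subset A)\le\frac{8(n+1)^2\,2^{-n}}{\operatorname{dist}(x,S)}\ \mathbb P(S\subset A).$$
Moreover,
$$\sum_{x\in D_n\setminus S}\frac{2^{-n}}{\operatorname{dist}(x,S)}\le2\,\#S\sum_{j=1}^{2^{n-1}}\frac1j\le2n\,\#S.$$
Summing over all $x\in D_n$, including the points of $S$, we get
$$\mathbb E\big[\#A\cdot1_{S\subset A}\big]\le65n^3\,\#S\ \mathbb P(S\subset A).$$
Apply this to $S=\{x_1,\dots,x_q\}$ and sum over $(x_1,\dots,x_q)\in D_n^q$. The result is
$$\mathbb E[(\#A)^{q+1}]\le65n^3q\ \mathbb E[(\#A)^q]\qquad(q\ge1).$$
Since $\#A\le2^n$, it follows that $\mathbb E[(\#A)^n]\le(130n^4)^n$. By Markov's inequality, $\mathbb P(\#A>n^5)\le(130/n)^n$.

The range of $f$ lies in a fixed bounded interval, so only $O(2^n)$ intervals $J$ matter. The Borel–Cantelli lemma gives (C3). ∎

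## 5. Almost every level in the range: proof of Theorem B(2)

A rescaled piece of a Weierstrass function $f$ is $f$ plus a Lipschitz function. We control the occupation measures of all such sums at once, and then apply the Lebesgue density theorem. The device of freezing a term on short intervals is borrowed from Fournier and Printems [FP] and Debussche and Romito [DR].

**Step 1. One more prevalent condition.** Fix $\alpha<\gamma<1$ and $1<\beta<\min(2,1/\alpha)$. Put
$$r_n=2^{-\gamma n},\qquad \chi_n=\frac{1_{[-r_n,r_n]}}{2r_n},\qquad \kappa_n=\chi_{n+1}-\chi_n .$$
Let $\mathcal D_n$ be the partition of $[0,1)$ into intervals of length $2^{-n}$. Let $\mu_I$ be the image under $f$ of Lebesgue measure on $I$. Consider the Borel condition

* **(C4)** $\sum_n a_n<\infty$, where $a_n=2^{-\alpha n/2}\sum_{I\in\mathcal D_n}\|\kappa_n*\mu_I\|_2$.

Let $f=W_{g+G}$ be the Gaussian function of Section 3. Integrating over $I\times I$ in (4) gives $\mathbb E|\hat\mu_I(\xi)|^2\lesssim|I|^{2-\alpha\beta}|\xi|^{-\beta}$. Also $|\hat\kappa_n(\xi)|\lesssim\min(r_n|\xi|,1)$. By Plancherel's theorem,
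$$\mathbb E\|\kappa_n*\mu_I\|_2^2\lesssim|I|^{2-\alpha\beta}r_n^{\beta-1},\qquad\text{and so}\qquad \mathbb E\,a_n\lesssim2^{-n(\gamma-\alpha)(\beta-1)/2}.$$
Thus (C4) holds almost surely, together with (C1) and (C2). From now on, fix a Weierstrass function $f=W_g$ satisfying these three conditions, with Hölder constant $H$.

**Step 2. Lipschitz perturbations.** *For every $L$ there is $\varepsilon>0$ with the following property. If $\psi:[0,1]\to\mathbb R$ is $L$-Lipschitz and a Borel set $Y$ contains $f(t)+\psi(t)$ for almost every $t\in[0,1]$, then $|Y|\ge\varepsilon$.*

Let $\nu$ be the occupation measure of $f+\psi$ on $[0,1]$, so that
$$\kappa_n*\nu(y)=\int_0^1\kappa_n\big(y-f(t)-\psi(t)\big)\,dt.$$
On each $I\in\mathcal D_n$, replace $\psi$ by its value at the left endpoint. Since $\|\kappa_n(\cdot-v)-\kappa_n\|_1\le3|v|/r_n$, this changes the function by at most $3L2^{-n}/r_n$ in $L^1$.

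What remains is a sum of translates of the functions $\kappa_n*\mu_I$. Each is supported in an interval of length at most $(H+2)2^{-\alpha n}$. By Cauchy–Schwarz,
$$\|\kappa_n*\nu\|_1\le3L\,2^{-(1-\gamma)n}+\sqrt{H+2}\;a_n .$$
The right side is summable and does not depend on $\psi$. So $\chi_n*\nu$ converges in $L^1$, uniformly in $\psi$. It also converges weakly to $\nu$, so its limit is a density of $\nu$.

Choose $m$, independent of $\psi$, such that $\chi_m*\nu$ is within $1/2$ of this limit in $L^1$. Since $\chi_m*\nu\le1/(2r_m)$,
$$1=\nu(Y)\le\frac12+\frac{|Y|}{2r_m}.$$
Thus $\varepsilon=r_m$ works.

**Step 3. Rescaling.** Let $I=[jb^{-n},(j+1)b^{-n}]\subset[0,1]$. For $t\in[0,1]$,
$$f\Big(\frac{j+t}{b^n}\Big)=\lambda^n\big(f(t)+\psi(t)\big),\qquad \psi(t)=\sum_{k=1}^n\lambda^{-k}g\Big(\frac{j+t}{b^k}\Big).$$
The function $\psi$ is $L$-Lipschitz with $L=\mathrm{Lip}(g)\sum_{k\ge1}b^{-(1-\alpha)k}$, which does not depend on $I$.

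Let $Y$ be any Borel set with $\mu(Y)=1$. Then $f(x)\in Y\cap f(I)$ for almost every $x\in I$. Step 2, applied to $\lambda^{-n}(Y\cap f(I))$, gives $|Y\cap f(I)|\ge\varepsilon\lambda^n$. For $y=f(x)$, choosing $I\ni x$ yields
$$\big|Y\cap[y-H\lambda^n,\,y+H\lambda^n]\big|\ge\varepsilon\lambda^n\qquad\text{for all }n.$$
So $Y$ does not have density zero at any point of $f(\mathbb T)$. By the Lebesgue density theorem, $|f(\mathbb T)\setminus Y|=0$.

Since $\mu$ is absolutely continuous, it is therefore equivalent to Lebesgue measure on $f(\mathbb T)$. In particular, (5) holds for Lebesgue almost every $y\in f(\mathbb T)$. By Section 3, each such level set has Hausdorff dimension $1-\alpha$. ∎

The intersection of two prevalent sets is prevalent [HSY], so the two parts of Theorem B hold simultaneously.
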